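\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb R}
\newcommand{\ud}{\mathrm d}

\begin{document}

\title{A pointwise proof of non-convergence toward the quasi-geostrophic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jo, Kim and Lee proved that an initially unbalanced Boussinesq flow stays away from the quasi-geostrophic (QG) flow in $W^{1,\infty}$ when the rotation frequency $\Omega$ equals the stratification frequency $N$, however large they are. We give a short proof with an explicit lower bound. The ageostrophic horizontal vorticity vanishes on every QG field, and along a particle trajectory the large terms of the equations only rotate it. The theorem therefore follows by watching one particle. The same argument applies whenever $|\Omega-N|$ is bounded. A separate argument shows that this is sharp: if $\Omega/N\to1$ and $|\Omega-N|\to\infty$, then convergence holds.
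\end{abstract}

\section{Introduction}

\subsection{Rotating stratified fluids and their balanced states}

Consider the inviscid rotating stratified Boussinesq system on $\bbR^3$,
\begin{equation}\label{eq_main}
\left\{\begin{aligned}
\partial_t v+(v\cdot\nabla)v&=-\Omega e_3\times v-\nabla p+N\theta e_3,\\
\partial_t\theta+(v\cdot\nabla)\theta&=-Nv_3,\\
\nabla\cdot v&=0.
\end{aligned}\right.
\end{equation}
We collect the velocity and the density disturbance in $u=(v,\theta)$, with initial value $u_0=(v_0,\theta_0)$. The frequencies $\Omega$ and $N$ are positive, and $\mu=\Omega/N$ is their ratio.

Put $\nabla_\mu=(-\partial_2,\partial_1,0,\mu\partial_3)^\top$. Fields of the form $\nabla_\mu\psi$ are called \emph{balanced}. The associated projection $P_\mu$ is the Fourier multiplier whose symbol is the orthogonal projection onto the line spanned by $(-\xi_2,\xi_1,0,\mu\xi_3)$. Charney's QG approximation \cite{Charney} replaces $u$ by the balanced field $\nabla_\mu\psi^\mu$ determined by
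\begin{equation}\label{QG}
\big(\partial_t-\partial_2\psi^\mu\,\partial_1+\partial_1\psi^\mu\,\partial_2\big)
\big(\partial_1^2+\partial_2^2+\mu^2\partial_3^2\big)\psi^\mu=0,
\qquad \nabla_\mu\psi^\mu|_{t=0}=P_\mu u_0 .
\end{equation}

\subsubsection{Goal of this paper}

The main theorem of Jo, Kim and Lee \cite[Theorem 2.1]{JKL} says that this approximation fails when $\Omega=N$. If $u_0\in H^m$ with $m\ge6$, $\nabla\cdot v_0=0$ and $u_0\ne P_1u_0$, then there are $A=A(u_0)>0$ and $t_0>0$ such that
\begin{equation}\label{JKL}
\liminf_{N\to\infty}\ \inf_{t\in[0,t_0]}\|u-\nabla_1\psi^1\|_{W^{1,\infty}}\ge\tfrac12A .
\end{equation}
Our aim is to prove \eqref{JKL} directly from \eqref{eq_main}, by means of the single complex scalar
\begin{equation}\label{defZ}
Z[u]:=(\omega_1+\partial_1\theta)+i(\omega_2+\partial_2\theta),\qquad \omega=\nabla\times v .
\end{equation}

\subsection{Summary}

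\begin{itemize}
\item \textbf{A short proof for $\mu=1$.} The whole proof of \eqref{JKL} consists of Lemma~\ref{lemZ} and Section~\ref{sec_proof}. Its only outside input is the classical local well-posedness of \eqref{eq_main}. The bound holds for every $N$, with $A=\frac12\|Z[u_0]\|_{L^\infty}$.

\item \textbf{Consequences for $\mu\to1$.} The same inequality gives non-convergence whenever $|\Omega-N|$ is bounded. It also gives the blow-up, as $\mu\to1$, of the constant in the convergence rate.

\item \textbf{Sharpness.} The Appendix proves convergence when $\mu\to1$ and $|\Omega-N|\to\infty$. This completes the dichotomy left open in \cite{JKL}. The non-convergence results do not use the Appendix.
\end{itemize}

\subsection{Background}

\subsubsection{Previous works on the QG limit}

Bourgeois and Beale \cite{BB} justified the QG system for well-prepared data, and Embid and Majda \cite{EM} treated general periodic data by averaging over the fast waves. On $\bbR^3$ these waves disperse if $\mu\ne1$, and Strichartz estimates give strong convergence. For this method see Chemin, Desjardins, Gallagher and Grenier \cite{CDGG}, Charve \cite{Charve05}, Takada \cite{Takada}, and Mu and Schochet \cite{MS}. At $\mu=1$ there is no dispersion, and the convergence results of Chemin \cite{Chemin} and Charve \cite{Charve17} for the viscous system require well-prepared data.

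A lower bound in $H^s$ does not by itself imply \eqref{JKL}, since waves may spread out while keeping their energy. The proof in \cite{JKL}, which is the only earlier one we know, starts by diagonalizing the linear operator. It then introduces two auxiliary wave equations forced by the QG solution, and gains a factor $N^{-1}$ by integrating by parts in time. An $H^s$ energy estimate controls the remainder, and the $L^2$ norm of the free waves is finally localized to a large ball. None of these steps is needed below. We neither decompose nor approximate the solution, and the proof of \eqref{JKL} does not use the QG equation.

\subsubsection{The ageostrophic vorticity}

The quantity \eqref{defZ} comes from geophysical fluid dynamics. Dritschel and Vi\'udez \cite{DV} took the ageostrophic horizontal vorticity $\Omega^{-1}\omega_H+\Omega^{-2}\nabla_Hb$, where $b=N\theta$, as an unknown in their numerical method; see also \cite{TD}. For $\Omega=N$ this vector is $N^{-1}Z[u]$, and \eqref{eqZ} below is their evolution equation, which we rederive. What we add is the observation that this equation gives a pointwise lower bound, uniform in $N$, for the distance to all balanced fields.

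\section{Main results}

Throughout, $m\ge4$ is an integer and $u_0\in H^m(\bbR^3)$ is real-valued with $\nabla\cdot v_0=0$. Vectors and matrices carry the Euclidean norm, and $\|f\|_{W^{1,\infty}}=\|f\|_{L^\infty}+\|\nabla f\|_{L^\infty}$. As in the statements of \cite{JKL}, $\psi^\mu$ denotes a solution of \eqref{QG} with
\[
\nabla_\mu\psi^\mu\in C([0,T];H^m)\cap C^1([0,T];H^{m-1})\qquad\text{for all }T>0 .
\]

\subsection{Non-convergence for $\mu=1$}

\begin{theorem}\label{thm_main}
Assume $u_0\neq P_1u_0$. Then $A:=\frac12\|Z[u_0]\|_{L^\infty}$ is positive, and there is $t_0=t_0(m,u_0)>0$ with the following property. For every $N>0$, the solution $u$ of \eqref{eq_main} with $\Omega=N$ has maximal existence time $T_*>t_0$, and
\begin{equation}\label{main}
\inf_{t\in[0,t_0]}\|u(t)-\nabla_1\psi^1(t)\|_{W^{1,\infty}}\ge\tfrac12A .
\end{equation}
In particular, \eqref{JKL} holds.
\end{theorem}

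\begin{remark}
The proof gives \eqref{main} with any balanced field $\nabla_1\psi$ in place of $\nabla_1\psi^1(t)$, even one depending on $N$. Hence no change in the evolution law for $\psi^1$ can restore convergence.
\end{remark}

\subsection{A sharp dichotomy for $\mu\to1$}

\begin{theorem}\label{thm_dich}
Fix $T>0$ and $1\le q<\infty$. Let $\mu_k=\Omega_k/N_k\to1$, and let $u^{(k)}$ solve \eqref{eq_main} with parameters $(\Omega_k,N_k)$ and initial value $u_0$.
\begin{enumerate}
\item[(i)] Suppose that $u_0\ne P_1u_0$ and that, for large $k$, $u^{(k)}$ exists on $[0,T]$ and $|\Omega_k-N_k|\le K$. Then, for some $t_K=t_K(m,u_0)>0$,
\[
\liminf_{k\to\infty}\|u^{(k)}-\nabla_1\psi^1\|_{L^q(0,T;W^{1,\infty})}\ge\tfrac12A\min\{T,t_K\}^{1/q}.
\]
\item[(ii)] Suppose that $|\Omega_k-N_k|\to\infty$. Then $u^{(k)}$ exists on $[0,T]$ for large $k$, and
\[
\lim_{k\to\infty}\|u^{(k)}-\nabla_1\psi^1\|_{L^q(0,T;W^{1,\infty})}=0 .
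\]
\end{enumerate}
\end{theorem}

Part (i) applies to subsequences. So for unbalanced data, convergence holds if and only if $|\Omega_k-N_k|\to\infty$. The proof of Theorem~\ref{thm_main} also yields the following form of \cite[Corollary 2.7]{JKL}.

\begin{corollary}\label{cor}
Assume $u_0\ne P_1u_0$, and fix $T>0$ and $1\le q<\infty$. There are $c,\delta>0$ with the following property. If $0<|1-\mu|\le\delta$ and
\begin{equation}\label{rate}
\|u-\nabla_\mu\psi^\mu\|^q_{L^q(0,T;W^{1,\infty})}\le\frac{C_\mu}{\sqrt{\Omega^2+N^2}}
\end{equation}
for $\Omega=\mu N$ and all large $N$, then $C_\mu\ge c\,|1-\mu|^{-1}$.
\end{corollary}

\begin{remark}
Theorem~\ref{thm_dich} covers both regimes of \cite[Theorem 2.6]{JKL}. The \emph{slow} sequences there are those with $|\Omega_k-N_k|\to0$, so (i) applies with $K=1$. The \emph{fast} ones satisfy $N_k/C_{\mu_k}\to\infty$, where $C_\mu$ is a constant for which \eqref{rate} holds and which depends on $u_0$ only through $\|u_0\|_{H^m}$. Leaving aside the trivial case $u_0=0$, apply Corollary~\ref{cor} to an unbalanced datum of the same norm. It gives $|\Omega_k-N_k|\ge cN_k/C_{\mu_k}\to\infty$, so (ii) applies.
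\end{remark}

\section{Preliminaries}

\subsection{Local well-posedness}

We use the classical local theory, obtained by the same energy method as for the Euler equations \cite{Kato}, \cite[Chapter 3]{MB}. The system \eqref{eq_main} has a unique maximal solution
\[
u\in C([0,T_*);H^m)\cap C^1([0,T_*);H^{m-1}),
\]
which continues as long as its $H^m$ norm stays bounded, and
\begin{equation}\label{energy}
\|u(t)\|_{H^m}\le\|u_0\|_{H^m}\exp\Big(C(m)\int_0^t\|\nabla u\|_{L^\infty}\,\ud s\Big).
\end{equation}
The terms containing $\Omega$ and $N$ form a constant skew-symmetric matrix acting on $u$, so they drop out of the energy estimate and do not affect $C(m)$. By \eqref{energy} and Sobolev embedding, there are $T_0,M>0$, depending only on $m$ and $\|u_0\|_{H^m}$, such that
\begin{equation}\label{loc}
T_*>T_0\quad\text{and}\quad\sup_{t\in[0,T_0]}\|\nabla u(t)\|_{L^\infty}\le M\qquad\text{for all }\Omega,N .
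\end{equation}

\subsection{The kernel of $Z$}

Since $|\omega|\le\sqrt2\,|\nabla v|$, every field $u=(v,\theta)$ satisfies the pointwise bound
\begin{equation}\label{ptw}
|Z[u]|\le|\omega|+|\nabla\theta|\le2|\nabla u| .
\end{equation}

\begin{lemma}\label{lemZ}
We have $Z[\nabla_1\psi]=0$ for every $\psi$. Conversely, if a real field $u=(v,\theta)\in H^1$ satisfies $\nabla\cdot v=0$ and $Z[u]=0$, then $u=P_1u$.
\end{lemma}

\begin{proof}
For $u=\nabla_1\psi$ and $j=1,2$, we have $\omega_j=-\partial_j\partial_3\psi=-\partial_j\theta$. For the converse, note that for $\xi\ne0$ the vectors
\[
(\xi_1,\xi_2,\xi_3,0),\qquad(0,-\xi_3,\xi_2,\xi_1),\qquad(\xi_3,0,-\xi_1,\xi_2),\qquad(-\xi_2,\xi_1,0,\xi_3)
\]
form an orthogonal basis. The equations $\nabla\cdot v=\operatorname{Re}Z[u]=\operatorname{Im}Z[u]=0$ say that $\widehat u(\xi)$ is orthogonal to the first three for almost every $\xi$. It is therefore a multiple of the fourth, that is, $u=P_1u$.
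\end{proof}

\section{Proof of Theorem~\ref{thm_main}}\label{sec_proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Lemma~\ref{lemZ} gives $A>0$. Write $Z=Z[u]$ and $D_t=\partial_t+v\cdot\nabla$. Since $m\ge4$, the function $Z$ is $C^1$ in $(t,x)$. For later use, we allow $\Omega\ne N$ throughout.

\medskip
\noindent\textbf{Step 1. The equation for $Z$}

\noindent Take the curl of the first equation of \eqref{eq_main} and differentiate the second:
\begin{align*}
D_t\omega&=(\omega\cdot\nabla)v+\Omega\,\partial_3v+N(\partial_2\theta,-\partial_1\theta,0),\\
D_t\partial_j\theta&=-\partial_jv\cdot\nabla\theta-N\partial_jv_3 .
\end{align*}
Add the $j$-th component of the first line to the second line, for $j=1,2$, and write $\Omega=N+(\Omega-N)$. The coefficients of $N$ are, respectively,
\[
\partial_3v_1-\partial_1v_3+\partial_2\theta=\operatorname{Im}Z
\qquad\text{and}\qquad
\partial_3v_2-\partial_2v_3-\partial_1\theta=-\operatorname{Re}Z .
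\]
Hence
\begin{equation}\label{eqZ}
D_tZ+iNZ=F_1+iF_2,\qquad F_j:=\omega\cdot\nabla v_j-\partial_jv\cdot\nabla\theta+(\Omega-N)\partial_3v_j .
\end{equation}
If $|\Omega-N|\le K$, then \eqref{loc} and \eqref{ptw} give, on $[0,T_0]$,
\[
|F_1+iF_2|\le\big(|\omega|+|\nabla\theta|+K\big)|\nabla v|\le2M^2+KM .
\]

\medskip
\noindent\textbf{Step 2. Following one particle}

\noindent The function $Z[u_0]$ is continuous and vanishes at infinity, so $|Z(0,x_0)|=2A$ at some point $x_0$. Let $X'(t)=v(t,X(t))$ with $X(0)=x_0$. By Step 1,
\[
\Big|\frac{\ud}{\ud t}\Big(e^{iNt}Z(t,X(t))\Big)\Big|\le2M^2+KM .
\]
Therefore
\begin{equation}\label{lowZ}
\|Z[u(t)]\|_{L^\infty}\ge|Z(t,X(t))|\ge A
\qquad\text{for }0\le t\le t_K:=\min\Big\{T_0,\frac{A}{2M^2+KM}\Big\}.
\end{equation}
Since $Z[\nabla_1\psi^1]=0$, it follows from \eqref{ptw} that
\begin{equation}\label{key}
A\le\|Z[u-\nabla_1\psi^1]\|_{L^\infty}\le2\|u-\nabla_1\psi^1\|_{W^{1,\infty}}\qquad\text{on }[0,t_K].
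\end{equation}
The case $K=0$ is the theorem.
\end{proof}

\section{Proofs of Theorem~\ref{thm_dich}(i) and Corollary~\ref{cor}}

\begin{proof}[Proof of Theorem~\ref{thm_dich}(i)]
Integrate the $q$-th power of \eqref{key} over $[0,\min\{T,t_K\}]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The field $g=\nabla_\mu\psi^\mu$ satisfies $Z[g]=(1-\mu^{-1})(\partial_1+i\partial_2)g_4$. Choose $\delta$ so that $|1-\mu|\le\delta$ implies $|1-\mu^{-1}|\le\min\{1,A/(2M)\}$, and put $K=N|1-\mu|$. By \eqref{lowZ}, \eqref{ptw} and \eqref{loc}, on $[0,t_K]$ we have
\[
A\le2\|\nabla(u-g)\|_{L^\infty}+|1-\mu^{-1}|\,\|\nabla g\|_{L^\infty}
\le3\|\nabla(u-g)\|_{L^\infty}+\tfrac12A .
\]
For large $N$ we have $t_K\le T$, so \eqref{rate} gives $C_\mu\ge(A/6)^qNt_K$. As $N\to\infty$, the product $Nt_K$ tends to $A/(M|1-\mu|)$. The claim follows with $c=(A/6)^qA/M$.
\end{proof}

\appendix
\section{Appendix}

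Here we prove Theorem~\ref{thm_dich}(ii), so we assume $\mu_k\to1$ and $|\Omega_k-N_k|\to\infty$. We follow the usual scheme \cite{CDGG,Charve05,Takada}: dispersion for the waves, and an energy estimate for the balanced part. For a four-component field $f$ we write $f\cdot\nabla=\sum_{j=1}^3f_j\partial_j$.

\subsection{Linear theory}

We recall the diagonalization of the linear part of \eqref{eq_main} from \cite{IMT}. On divergence-free fields, and after elimination of the pressure, its symbol is skew-symmetric with eigenvalues $0$ and $\pm i\lambda(\xi)$, where
\[
\lambda=N\sqrt{1+(\mu^2-1)\sigma},\qquad\sigma(\xi)=\xi_3^2/|\xi|^2 .
\]
The orthogonal eigenprojections define Fourier multipliers $P_\mu$ and $P_\pm$, of norm at most one on every $H^s$. Thus $u=P_\mu u+P_+u+P_-u$, and
\begin{equation}\label{split}
\partial_tP_\mu u=-P_\mu(u\cdot\nabla u),\qquad
\big(\partial_t\mp i\lambda(D)\big)P_\pm u=-P_\pm(u\cdot\nabla u).
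\end{equation}
The symbol of $P_\mu$ is homogeneous of degree zero and smooth in $(\mu,\xi)\in(0,\infty)\times\mathbb S^2$. Hence
\begin{equation}\label{Pdiff}
\|(P_\mu-P_1)f\|_{H^s}\le C|\mu-1|\,\|f\|_{H^s}\qquad\text{for }\tfrac12\le\mu\le2 .
\end{equation}

\subsection{Dispersion}

The next lemma says that the waves disperse once $|\Omega-N|$ is large. For flows independent of $x_2$, Del Zotto, Melzi and Xiang \cite{DMX} proved a sharp decay estimate in terms of the same parameter.

\begin{lemma}\label{disp}
Let $\lambda_k$ correspond to $(\Omega_k,N_k)$. There are $\varepsilon_k\to0$ such that
\[
\|e^{\pm it\lambda_k(D)}f\|_{L^2(0,T;L^\infty)}\le\varepsilon_k\|f\|_{H^2}\qquad\text{for all }f\in H^2 .
\]
\end{lemma}

\begin{proof}
We first claim that, for every $a\in L^1(\bbR^3)$ and $t\ne0$,
\begin{equation}\label{RL}
G_k(t):=\sup_{x\in\bbR^3}\Big|\int e^{ix\cdot\xi+it\lambda_k(\xi)}a(\xi)\,\ud\xi\Big|\longrightarrow0 .
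\end{equation}
The function
\[
\partial_{\xi_3}^2\sigma=2(\xi_1^2+\xi_2^2)(\xi_1^2+\xi_2^2-3\xi_3^2)\,|\xi|^{-6}
\]
is nonzero on an open subset of $\bbR^3\setminus\{0\}$ of full measure. Since $G_k\le\|a\|_{L^1}$, by density we may take $a$ to be the indicator function of a closed box $B$ in that set, with sides parallel to the axes. Now
\[
\frac{\lambda_k-N_k}{\Omega_k-N_k}=\frac{(\mu_k+1)\sigma}{1+\sqrt{1+(\mu_k^2-1)\sigma}}\longrightarrow\sigma\quad\text{in }C^2(B),
\]
so $|\partial_{\xi_3}^2\lambda_k|\ge c_B|\Omega_k-N_k|$ on $B$ for large $k$. Van der Corput's lemma \cite[Chapter VIII]{Stein} states that $|\int_Ie^{i\phi}|\le C(\min_I|\phi''|)^{-1/2}$ for a smooth real phase on a compact interval $I$, with $C$ absolute. Applying it in $\xi_3$ gives $G_k(t)\le C_B|t(\Omega_k-N_k)|^{-1/2}$, which proves \eqref{RL}.

Now take $a=(1+|\xi|^2)^{-2}$ and $S_kf=e^{\pm it\lambda_k(D)}(1-\Delta)^{-1}f$. The operator $S_kS_k^*$ is a space-time convolution whose kernel is bounded by $G_k(\pm t)$. By duality and Young's inequality,
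\[
\|S_k\|^2_{L^2\to L^2(0,T;L^\infty)}
\le\|S_kS_k^*\|_{L^2(0,T;L^1)\to L^2(0,T;L^\infty)}
\le\int_{-T}^TG_k(t)\,\ud t .
\]
The last integral tends to zero by \eqref{RL} and dominated convergence.
\end{proof}

\subsection{Convergence for $|\Omega-N|\to\infty$}

\begin{proof}[Proof of Theorem~\ref{thm_dich}(ii)]
Put $g=\nabla_1\psi^1$, so that $P_1g=g$ by Lemma~\ref{lemZ}. The product rule gives
\[
\nabla_1\cdot(g\cdot\nabla g)=g\cdot\nabla\Delta\psi^1+\sum_{j=1}^2\nabla g_j\cdot\nabla\partial_j\psi^1=g\cdot\nabla\Delta\psi^1 .
\]
Thus \eqref{QG} says that $\nabla_1\cdot(\partial_tg+g\cdot\nabla g)=0$, which is its familiar velocity form
\begin{equation}\label{LS}
\partial_tg+P_1(g\cdot\nabla g)=0,\qquad g(0)=P_1u_0 .
\end{equation}

Write $u=u^{(k)}$ and $\mu=\mu_k$. Let $T_k$ be the supremum of the times $t\le T$ such that $u$ exists on $[0,t]$ and $\int_0^t\|u-g\|_{W^{1,\infty}}\,\ud s\le1$. By \eqref{energy}, $u$ extends beyond $T_k$ and $\|u\|_{H^m}\le C$ on $[0,T_k]$. Here and below, $C$ is independent of $k$. We split
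\[
u-g=h+r,\qquad h:=P_\mu(u-g),\qquad r:=P_+u+P_-u+(P_\mu-P_1)g .
\]

\medskip
\noindent\textbf{Step 1. Smallness of $r$}

\noindent Use Duhamel's formula in \eqref{split}, Minkowski's inequality and Lemma~\ref{disp}, for $P_\pm u$ and its gradient. Since $m\ge4$,
\[
\|P_\pm u\|_{L^2(0,T_k;W^{1,\infty})}
\le C\varepsilon_k\Big(\|u_0\|_{H^3}+\int_0^{T_k}\|u\cdot\nabla u\|_{H^3}\,\ud s\Big)\le C\varepsilon_k .
\]
Together with \eqref{Pdiff} and $H^3\hookrightarrow W^{1,\infty}$, this gives $\|r\|_{L^2(0,T_k;W^{1,\infty})}\to0$.

\medskip
\noindent\textbf{Step 2. Smallness of $h$}

\noindent By \eqref{split} and \eqref{LS}, we have $h(0)=P_\mu(P_\mu-P_1)u_0$ and
\[
\partial_th=-P_\mu\big[u\cdot\nabla(h+r)+(h+r)\cdot\nabla g+(P_\mu-P_1)(g\cdot\nabla g)\big].
\]
Take the $L^2$ inner product with $h=P_\mu h$. The term $\langle u\cdot\nabla h,h\rangle$ vanishes, and $\|u\cdot\nabla r+r\cdot\nabla g\|_{L^2}\le C\|r\|_{W^{1,\infty}}$. Using \eqref{Pdiff}, we obtain
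\[
\frac{\ud}{\ud t}\|h\|_{L^2}^2\le C\big(\|h\|_{L^2}^2+\|r\|_{W^{1,\infty}}^2+|\mu-1|^2\big),
\qquad\|h(0)\|_{L^2}\le C|\mu-1| .
\]
Gr\"onwall's inequality and Step 1 give $\sup_{[0,T_k]}\|h\|_{L^2}\to0$. As $h$ is bounded in $H^4$, interpolation gives $\sup_{[0,T_k]}\|h\|_{H^3}\to0$.

\medskip
\noindent\textbf{Step 3. Reaching the time $T$}

\noindent We have shown that $\|u-g\|_{L^2(0,T_k;W^{1,\infty})}\to0$. If $T_k<T$, then $\int_0^{T_k}\|u-g\|_{W^{1,\infty}}\,\ud s=1$, which is impossible for large $k$. Hence $T_k=T$ for large $k$. Finally, $u-g$ is bounded in $L^\infty(0,T;W^{1,\infty})$, so the convergence holds in $L^q(0,T;W^{1,\infty})$ for every $q<\infty$.
\end{proof}

\end{document}
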